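# Short presentations for finite monoids cannot be computed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least number of relations needed to define a finite monoid has been studied for many classical families. We prove that no algorithm computes this number in general, or even estimates it. There is a constant $c$ such that it is impossible to tell, from the multiplication table of a finite inverse monoid $M$, whether $M$ is defined by $c$ relations or needs more than $|M|^{1/6}$. The deficiency and the length of a shortest presentation cannot be estimated either. The least number of relations remains uncomputable for aperiodic inverse monoids, and for inverse monoids with just four $\mathscr J$-classes. On the positive side, we show that for every finite monoid this number is a sum of independent minima, one for each $\mathscr J$-class.

## 1. Introduction

A finite monoid $M$ has many presentations $\langle A\mid R\rangle$, and there are several established measures of how economical they are. We write $r(M)$ for the least value of $|R|$, $\operatorname{def}(M)$ for the least value of $|R|-|A|$, and $\ell(M)$ for the least length of a presentation. The **length** is $|A|$ plus the total length of the words in $R$.

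These invariants have been studied one family at a time. Guralnick, Kantor, Kassabov and Lubotzky [10] showed that the symmetric groups $S_n$ are defined by a bounded number of relations; see also [4]. Ayık, Campbell, O'Connor and Ruškuc [2] compared the deficiency of various finite semigroups with a homological lower bound. For the symmetric inverse monoid $I_n$, the full transformation monoid $T_n$ and the partial transformation monoid $PT_n$, the following result is known. It settles two problems from Ruškuc's thesis [16].

**Theorem 1.1** (Aird, Mitchell and Whyte [1]). *Let $n\ge4$. The least number of relations that must be added to a presentation for $S_n$ to define $I_n$, $T_n$ or $PT_n$ is $3$, $4$ or $8$, respectively.*

The proof in [1] bounds the number of relations in each $\mathscr J$-class separately, and then constructs presentations that meet the bounds. Ruškuc and Yayi [17] asked how far down a chain of $\mathscr J$-classes the relations must reach. They called this the **relational depth**, and determined it for all ideals of the same three monoids.

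We ask whether such results can be obtained by a general method. The least number of generators of $M$ can be found by a finite search. For the other invariants the obvious search fails, because one cannot decide whether a given presentation defines $M$. That alone does not make the invariants uncomputable: the trivial monoid has presentations that are impossible to recognise, but it also has the empty one.

Our main theorem shows that there is no general method, even for very rough estimates. The input to every algorithm below is a multiplication table.

**Theorem 1.2 (Inverse monoids).** *There is a constant $c$ for which no algorithm can distinguish between finite inverse monoids $M$ of the following two kinds:*

(a) *$M$ has a presentation with at most $c$ generators and $c$ relations, and a presentation of length at most $c\log_2|M|$;*

(b) *every presentation $\langle A\mid R\rangle$ for $M$ satisfies $|R|-|A|>|M|^{1/6}$.*

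*This remains true if $|M|$ is required to exceed any fixed bound.*

**Corollary 1.3.** *The following hold for finite inverse monoids $M$.*

(a) *For each $k\ge c$, it is undecidable whether $r(M)\le k$.*

(b) *If $q$ is any of $r$, $\operatorname{def}$ and $\ell$, then no algorithm returns a number between $q(M)$ and $|M|^{1/7}q(M)$.*

(c) *Whatever the function $f$, no algorithm returns a presentation for $M$ with at most $f(r(M))$ relations.*

The monoids in Theorem 1.2 have large subgroups, but these are not the source of the difficulty.

**Theorem 1.4 (Aperiodic monoids).** *No algorithm returns a number between $r(M)$ and $r(M)^{4/3}$ for every finite aperiodic inverse monoid $M$.*

The same construction shows that lower bounds obtained from the monoid ring or from finite quotients can be very far from the truth. This includes the homological bound in [2].

**Theorem 1.5 (Rings and finite quotients).** *There are a constant $c'$ and infinitely many finite inverse monoids $M$ such that $\operatorname{def}(M)>|M|^{1/6}$, and yet:*

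(a) *the ring $\mathbb ZM$ has a presentation with at most $c'$ generators and $c'$ relations;*

(b) *$M$ is the largest finite quotient of a monoid with at most $c'$ generators and $c'$ relations.*

One part of the method of [1] does extend to all finite monoids. For a $\mathscr J$-class $J$ of $M$, let $r_J(M)$ be the least number, over all presentations for $M$, of relations that represent elements of $J$. These minima can always be attained simultaneously.

**Theorem 1.6 (Additivity).** *If $M$ is a finite monoid, then $r(M)=\sum_J r_J(M)$.*

The $\mathscr J$-classes of $I_n$, $T_n$ and $PT_n$ form a chain, and only the top three need relations. Our last theorem shows that one cannot decide in general whether a fourth is needed. In particular, relational depth is not computable.

**Theorem 1.7 (Four $\mathscr J$-classes).** *Consider the finite inverse monoids whose group of units is $S_3$ and whose $\mathscr J$-classes form a chain of four. It is undecidable whether such a monoid has a presentation with no relation in its minimal ideal. Neither $r(M)$ nor the least number of non-$S_3$ relations is computable for these monoids.*

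The number four cannot be lowered; see Section 5.4.

Several ideas in the proofs have earlier sources. Evans [7] related the word problem to finite partial multiplication tables. Work on free idempotent generated semigroups [5, 8] showed that finite partial tables can carry fundamental groups of arbitrary finite complexes. Our coloured complexes are modelled on Tits's chamber systems of rank three [18]. The use of a $2$-transitive group to replace many relations by a few comes from [4, 10]. Lemma 5.1 is related to the Coxeter covers of Rowen, Teicher and Vishne [15].

Section 2 contains notation and a general lower bound. Section 3 encodes the word problem in complexes with boundedly many cells. Section 4 turns these complexes into monoids and proves Theorems 1.2, 1.4 and 1.5. Section 5 proves Theorems 1.6 and 1.7.

Our arguments need several $\mathscr J$-classes, and so say nothing about groups. Relation gaps have recently been found for infinite groups [3], but we know of no analogue of Theorem 1.5 for finite groups; compare [11]. The following therefore remains.

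**Open Problem 1.8.** Is $r(G)$ computable from the multiplication table of a finite group $G$?

## 2. Preliminaries

Maps are written on the right. Unless stated otherwise, a presentation for $M$ is a finite monoid presentation $\langle A\mid R\rangle$ together with a surjective homomorphism $\phi:A^*\to M$ whose kernel is the congruence $R^\sharp$ generated by $R$. The **value** of a word $w$ is $w\phi$, and the value of a relation is the common value of its sides. An **elementary sequence** is a sequence of words, each obtained from the previous one by applying one relation.

An element $x$ is a **factor** of $y$ if $y\in MxM$. Two elements are $\mathscr J$-related if each is a factor of the other. An element is **above** a $\mathscr J$-class $J$ if it is a factor of the elements of $J$ and does not lie in $J$. We write $A_J$ and $R_J$ for the letters and relations with values in $J$. In a finite monoid, every factor of a unit is a unit.

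We often use the following observation. If an elementary sequence starts at a word with value $x$, then all the letters and relations occurring in it have values that are factors of $x$.

Semigroup presentations, as used in [2, 17], lead to the same conclusions. A semigroup presentation for $M$ becomes a monoid presentation on adding one relation with value $1$. Conversely, one can add a letter for the identity and $2|A|+1$ short relations, each having the value of a letter.

**Lemma 2.1.** *There is an algorithm that lists all presentations for a given finite monoid $M$.*

*Proof.* Consider all triples $(A,\phi,R)$ in which $\phi:A^*\to M$ is a surjective homomorphism and the sides of each relation have equal values. For each $x\in M$ choose a word $w_x$ with value $x$, with $w_1$ empty. The triple is a presentation if and only if each of the finitely many pairs $(w_xa,\,w_{x(a\phi)})$, for $a\in A$, is joined by an elementary sequence. We search for such sequences for all triples in parallel. ∎

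All our lower bounds come from the next lemma.

**Lemma 2.2.** *Let $\langle A\mid R\rangle$ be a presentation for a finite regular monoid $M$, and let $J$ be a $\mathscr J$-class.*

(a) *We have $|R_J|\ge|A_J|$.*

(b) *Let $\pi:\widehat M\to M$ be a surjective homomorphism under which every element above $J$ has exactly one preimage. Suppose that two distinct elements of $\widehat M$ are products of such preimages and have the same image, which lies in $J$. Then $|R_J|>|A_J|$.*

*Proof.* If $J$ is the group of units, then $\langle A_J\mid R_J\rangle$ defines a finite group, which gives (a), and the hypothesis of (b) cannot hold. So assume that $J$ contains no units.

For $b\in A_J$, call a word **$b$-thin** if it has the form $gbh$, where $g$ and $h$ have unit values. Suppose some relation has the form $gbh=w$ with $b$ absent from $w$. Modulo the relations with unit values, it is equivalent to $b=g'wh'$, where $g'$ and $h'$ represent the inverses of $g$ and $h$. We can therefore eliminate $b$ and this relation, without increasing $|R_J|-|A_J|$. After repeating this, we may assume that a relation with a $b$-thin side contains $b$ on both sides.

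Let $b\in A_J$. By regularity, there is an elementary sequence from $b$ to a word of the form $bwb$, which is not $b$-thin. Relations with unit values take $b$-thin words to $b$-thin words. Hence some relation $\rho_b\in R_J$ has a $b$-thin side, and so contains $b$ on both sides. A $b$-thin word contains no other letter of $A_J$, so the relations $\rho_b$ are distinct. This proves (a).

For (b), suppose that $|R_J|=|A_J|$. Then every relation in $R_J$ has a letter of $A_J$ on each side. Let $A'$ be the set of letters with values above $J$, and let $\psi:A'^*\to\widehat M$ send each letter to the preimage of its value. If $w\phi$ is above $J$, then $w\psi$ is its unique preimage. So $\psi$ respects every relation with value above $J$. Moreover, the two given elements have the form $u\psi$ and $v\psi$, with $u,v\in A'^*$ and $u\phi=v\phi\in J$.

Take an elementary sequence from $u$ to $v$. No relation in $R_J$ applies to a word over $A'$, and relations with values above $J$ introduce only letters of $A'$. Hence the sequence uses only the latter relations, and $u\psi=v\psi$. This is a contradiction. ∎

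## 3. Complexes with boundedly many cells

### 3.1. Relative presentations over symmetric groups

A **relative presentation** $\langle F,X\mid W\rangle$ consists of a finite group $F$, a finite set $X$, and a finite set $W$ of words over $F\cup X\cup X^{-1}$. It defines the quotient of the free product of $F$ and the free group on $X$ by the normal closure of $W$. Its **size** is $|X|$ plus the total length of the words in $W$, where each element of $F$ counts as one letter.

We use the following form of the Adian–Rabin construction.

**Lemma 3.1** ([14, Lemma 3.6]). *Let $\Lambda$ be a group generated by $g_1,\dots,g_d$, and let $u\in\Lambda$. Form $\Pi$ by adding to $\Lambda$ generators $\alpha,\beta,\gamma$ and the relations*
$$
\begin{aligned}
\alpha^{-1}\beta\alpha&=\gamma^{-1}\beta^{-1}\gamma\beta\gamma,\\
\alpha^{-2}\beta^{-1}\alpha\beta\alpha^2&=\gamma^{-2}\beta^{-1}\gamma\beta\gamma^2,\\
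\alpha^{-3}[u,\beta]\alpha^3&=\gamma^{-3}\beta\gamma^3,\\
\alpha^{-3-i}g_i\beta\alpha^{3+i}&=\gamma^{-3-i}\beta\gamma^{3+i}\qquad(1\le i\le d).
\end{aligned}
$$
*If $u=1$, then $\Pi$ is trivial. If $u\neq1$, then $\Lambda$ embeds in $\Pi$.*

The next result stores an arbitrarily long word in boundedly many permutations.

**Proposition 3.2.** *Let $P$ be a finitely presented group. From a non-empty word $w$ in its generators, one can compute $n\ge5$ and a relative presentation over $S_n$ that defines the trivial group if and only if $w=1$ in $P$. Its size is bounded independently of $w$.*

*Proof.* Let $X_0$ be the generating set of $P$, and fix a finite presentation for $Q=P\times\langle y\rangle$ on $X_0\cup\{y\}$, where $y$ has infinite order. Let $\Sigma$ consist of the words $y^{-1}$, $y^{-2}$ and $xy^2$ for $x\in X_0^{\pm1}$. If $w=x_1\cdots x_k$, let $s_1,\dots,s_m\in\Sigma$ be the sequence
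$$x_1y^2,\ \dots,\ x_ky^2,\ y^{-1},\ \underbrace{y^{-2},\dots,y^{-2}}_{k-1},\ y^{-1}.$$
The products $q_i=s_1\cdots s_i\in Q$, for $0\le i\le m$, have $y$-exponents
$$0,\ 2,\ \dots,\ 2k,\ 2k-1,\ 2k-3,\ \dots,\ 1,\ 0,$$
and $q_m=w$. So if $w\ne1$, then $q_0,\dots,q_m$ are distinct.

Put $\Delta=\{0,\dots,m\}\times\{1,2\}$ and $F=\operatorname{Sym}(\Delta)$. For $s\in\Sigma$, let $\Delta_s$ consist of the pairs $(i,j)$ with $i<m$ and $s_{i+1}=s$. The shift $(i,j)\mapsto(i+1,j)$ induces a homomorphism $g\mapsto g'$ from $\operatorname{Sym}(\Delta_s)$ to $F$. Form $\Lambda$ from $F*Q$ by imposing
$$s^{-1}gs=g'$$
for each $s\in\Sigma$ and each $g$ in a fixed generating pair for $\operatorname{Sym}(\Delta_s)$. This is a relative presentation of bounded size. The displayed equation then holds for all $g\in\operatorname{Sym}(\Delta_s)$.

Let $\tau_i$ be the transposition of $(i,1)$ and $(i,2)$, and put $u=\tau_0\tau_m\in F$. In $\Lambda$ we have $s_{i+1}^{-1}\tau_is_{i+1}=\tau_{i+1}$, and so $w^{-1}\tau_0w=\tau_m$. If $w=1$ in $P$, then $u=1$ in $\Lambda$.

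If $w\ne1$, identify $(i,j)$ with $(q_i,j)\in Q\times\{1,2\}$. Let $Q$ act on this set by right multiplication, and let $F$ permute $\Delta$ and fix all other points. The relations of $\Lambda$ hold and $u$ acts non-trivially, so $u\ne1$ in $\Lambda$.

Finally, $\Lambda$ is generated by $X_0$, $y$ and two elements of $F$. Lemma 3.1 gives the required relative presentation. ∎

### 3.2. Coloured complexes

Let $K$ be a finite connected $2$-complex whose edges are coloured $1$, $2$ and $3$. For $S\subseteq\{1,2,3\}$, let $K_S$ consist of all vertices, the edges with colours in $S$, and the $2$-cells whose boundaries use only these edges.

We call $K$ a **coloured complex** if the boundary of every $2$-cell uses at most two colours, and every component of $K_S$ has finite fundamental group whenever $|S|\le2$. We call $K$ **plain** if all these finite groups are trivial.

**Proposition 3.3.** *Let $\langle F,X\mid W\rangle$ define $\Pi$, and let $\langle Z\mid T\rangle$ be a group presentation for $F$. One can construct a coloured complex $K$ with $\pi_1(K)\cong\Pi$, which is plain if $F$ is trivial. Its number of cells is bounded in terms of $|Z|$, $|T|$ and the size of $\langle F,X\mid W\rangle$.*

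*Proof.* We may assume that $X$ is non-empty and that every letter of $X$ occurs in $W$. We may also assume that each word in $W$ has the form $y_1f_1\cdots y_mf_m$ with $m\ge1$, $y_i\in X^{\pm1}$ and $f_i\in F$. This is arranged by adding or inserting words $xx^{-1}$, inserting the identity of $F$, multiplying adjacent elements of $F$, and permuting cyclically.

An **occurrence** $o$ is the position of some $y_i$ in one of these words. Write $y_o=y_i$ and $f_o=f_i$, and let $o'$ be the cyclically next occurrence.

The vertices of $K$ are a base vertex $*$, two vertices $x^-,x^+$ for each $x\in X$, and two vertices $o^-,o^+$ for each occurrence $o$. Put $(x^{-1})^{\pm}=x^{\mp}$. The edges are as follows.

- **Colour 1:** an edge $a_o$ from $o^-$ to $o^+$, for each $o$.
- **Colour 2:** a loop at $*$ for each letter of $Z$; an edge $b_o$ from $o^+$ to $(o')^-$, for each $o$; and an edge from $*$ to each $x^\pm$.
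- **Colour 3:** edges from $y_o^-$ to $o^-$ and from $y_o^+$ to $o^+$, for each $o$.

The edges from $*$ to the $x^\pm$, together with those of colour 3, form a spanning tree. We attach four kinds of $2$-cells.

1. A cell for each relator in $T$.
2. A cell along $a_{o_1}b_{o_1}\cdots a_{o_m}b_{o_m}$ for each word in $W$, where $o_1,\dots,o_m$ are its occurrences in order.
3. Each occurrence $o$ of $x^{\pm1}$ determines a path of length three from $x^-$ to $x^+$ with middle edge $a_o^{\pm1}$. For each $x$, choose one such path and attach a cell between it and each of the others.
4. For each $o$, a cell between the loop at $*$ formed by $b_o$ and the spanning tree, and a word over $Z^{\pm1}$ representing $f_o$.

The boundaries of these cells use the colours $\{2\}$, $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, respectively.

In $K_{\{1,2\}}$ the component of $*$ has fundamental group $F$, and the other components are discs. The components of $K_{\{1,3\}}$ are simply connected, by the cells of the third kind. The complex $K_{\{2,3\}}$ is connected, and the cells of the fourth kind eliminate the generators $b_o$, so its fundamental group is $F$. For $|S|\le1$, every component is a tree, apart from the component of $*$ in $K_{\{2\}}$, which has fundamental group $F$.

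Finally, collapse the spanning tree in $K$. The third and fourth kinds of cell identify $a_o$ with $y_o$ and $b_o$ with $f_o$. The first two kinds then impose $T$ and $W$. Hence $\pi_1(K)\cong\Pi$. ∎

## 4. Inverse monoids from coloured complexes

Fix a coloured complex $K$ with vertex set $V$ and base vertex $*$. Fix also a finite group $G$ acting on a finite set $\Omega$ with $|\Omega|\ge2$.

### 4.1. The monoids

For $S\subseteq\{1,2,3\}$, let $N_S$ be the set of homotopy classes of edge paths in $K_S$, together with a new zero $0$ and a new identity $1$. The product of two paths is their concatenation if this is defined, and is $0$ otherwise. We identify a vertex with the trivial path at that vertex. Thus $N_S$ is an inverse monoid, and it is finite if $|S|\le2$. There are natural homomorphisms $N_S\to N_{S'}$ for $S\subseteq S'$.

The usual presentation for the fundamental groupoid gives a presentation for $N_S$. Its generators are $0$, the vertices, and the edges of $K_S$ in both orientations. Its relations are:

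- $0q=q0=0$ for every generator $q$;
- $v^2=v$ and $vv'=0$ for distinct vertices $v,v'$;
- $va=a=av'$ and $aa^{-1}=v$ for each edge $a$ from $v$ to $v'$;
- $u=v$ for each $2$-cell of $K_S$, where $u$ is its boundary word read from a vertex $v$.

Let $\mathcal R$ be this set of relations for $S=\{1,2,3\}$. Each of them involves edges of at most two colours, and $|\mathcal R|$ is bounded in terms of the number of cells of $K$.

Recording only the endpoints of a path maps $N_{\{1,2,3\}}$ onto the finite Brandt monoid $B=(V\times V)\cup\{0,1\}$. This map is an isomorphism if and only if $\pi_1(K)$ is trivial.

Let $L_0=\Omega\cup\{1,\infty\}$ be the semilattice with identity $1$ and zero $\infty$ in which distinct points of $\Omega$ have product $\infty$. The elements of $L=L_0^3$ are called **marks**. The set of **colours** of a mark $\lambda$ is $\operatorname{col}\lambda=\{i:\lambda_i\ne1\}$. Define
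$$\widehat Y=\{(\lambda,n):\lambda\in L,\ n\in N_{\operatorname{col}\lambda}\},\qquad(\lambda,n)(\mu,n')=(\lambda\mu,nn'),$$
where $n$ and $n'$ are first mapped into $N_{\operatorname{col}(\lambda\mu)}$. Define $Y$ in the same way, with $B$ in place of $N_{\{1,2,3\}}$.

The group $G$ acts on both monoids through its action on marks. Put
$$\widehat M=\widehat Y\rtimes G,\qquad M=Y\rtimes G.$$
We write their elements as $yg$, where $g^{-1}yg=y^g$. The mark of $yg$ is that of $y$.

The monoid $M$ is regular and its idempotents commute, so it is inverse. It is finite, and its multiplication table can be computed from $K$, $G$ and $\Omega$, since the finite fundamental groups involved can be found by coset enumeration. If $K$ is plain and $G$ is trivial, then $M$ satisfies $y^2=y^3$ and so is aperiodic.

There is a natural surjection $\pi:\widehat M\to M$. Every element whose mark has at most two colours has exactly one preimage. If $\pi_1(K)$ is trivial, then $\pi$ is an isomorphism.

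### 4.2. A lower bound

**Proposition 4.1.** *If $\pi_1(K)$ is non-trivial, then every presentation $\langle A\mid R\rangle$ for $M$ satisfies $|R|-|A|\ge|\Omega|^3/|G|$.*

*Proof.* For $\lambda\in\Omega^3$, let $J_\lambda$ be the $\mathscr J$-class of $(\lambda,*)$ in $M$. If $(\mu,n)g$ is a factor of $(\lambda,*)$, then $n\ne0$, and some $G$-image of $\mu$ is a factor of $\lambda$ in $L$. So either $\mu$ has at most two colours, or $\mu$ lies in the orbit $\lambda G$. In particular, different orbits on $\Omega^3$ give different classes $J_\lambda$.

If $\mu\in\lambda G$ and $n\in V\times V$, then $(\mu,n)g\in J_\lambda$. Hence an element above $J_\lambda$ either has at most two colours or has $n=1$. In both cases it has exactly one preimage under $\pi$.

Let $\gamma$ be a non-trivial element of $\pi_1(K,*)$. The elements $(\lambda,\gamma)$ and $(\lambda,*)$ of $\widehat M$ are distinct and have the same image. Each is a product of elements with at most one colour, and the images of these factors are above $J_\lambda$. By Lemma 2.2(b), $|R_J|>|A_J|$ for $J=J_\lambda$.

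There are at least $|\Omega|^3/|G|$ such classes, and Lemma 2.2(a) applies to all the others. Summing over the $\mathscr J$-classes gives the result. ∎

### 4.3. A presentation with few relations

For a colour $i$ and a point $x\in\Omega$, let $\lambda$ be the mark with $\lambda_i=x$ and other coordinates $1$. Put $e_{i,x}=(\lambda,1)$, and put $a_x=(\lambda,a)$ for each oriented edge $a$ of colour $i$. Define $f_i$ like $e_{i,x}$, with $\infty$ in place of $x$. We regard $0$ and the vertices as elements of $\widehat Y$ with the identity mark.

For a function $\xi:S\to\Omega$, put $e_\xi=\prod_{i\in S}e_{i,\xi(i)}$. If $u$ is a word in the generators of $N_S$, let $u_\xi$ be the result of replacing each edge $a$ of colour $i$ by $a_{\xi(i)}$.

**Lemma 4.2.** *The monoid $\widehat Y$ is generated by $0$, the vertices, and the elements $e_{i,x}$, $f_i$ and $a_x$, subject to the following defining relations:*

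(Y1) *$e_{i,x}^2=e_{i,x}$, and $e_{i,x}e_{i,y}=f_i$ for $x\ne y$;*

(Y2) *each $e_{i,x}$ and each $f_i$ commutes with every generator;*

(Y3) *$a_xe_{i,x}=a_x$ and $a_xe_{i,y}=a_ye_{i,x}$, for each edge $a$ of colour $i$;*

(Y4) *$e_\xi u_\xi=e_\xi v_\xi$, for each $(u,v)\in\mathcal R$ and each function $\xi$ from the set of colours occurring in $uv$ to $\Omega$.*

*Each of these relations involves at most two points of $\Omega$.*

*Proof.* The listed elements generate $\widehat Y$ and satisfy the relations. The last assertion holds because each relation in $\mathcal R$ involves at most two colours.

By (Y1) and (Y2), the words in the $e_{i,x}$ and $f_i$ form a central copy of $L$. Write $e_\lambda$ for the element corresponding to $\lambda$. For each mark $\lambda$, fix a function $\xi:\operatorname{col}\lambda\to\Omega$ with $\xi(i)=\lambda_i$ whenever $\lambda_i\in\Omega$.

Let $w$ be a word with value $(\lambda,n)$. By (Y1)–(Y3), we have $w=e_\lambda w'$, where $w'$ is obtained by deleting all letters $e_{i,x}$ and $f_i$. If $\lambda_i\in\Omega$, then every edge of colour $i$ in $w'$ has subscript $\xi(i)$. If $\lambda_i=\infty$, then we can change all these subscripts to $\xi(i)$, because
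$$f_ia_x=f_ia_xe_{i,y}=f_ia_ye_{i,x}=f_ia_y.$$
So $w=e_\lambda u_\xi$ for some word $u$ representing $n$ in $N_{\operatorname{col}\lambda}$.

Since $e_\lambda$ is central and absorbs each $e_{i,\xi(i)}$, the relations (Y4) allow us to apply any defining relation of $N_{\operatorname{col}\lambda}$ to $u$. Thus any two words with value $(\lambda,n)$ are equal modulo (Y1)–(Y4). ∎

**Proposition 4.3.** *There are computable numbers $\kappa$, depending only on the number of cells of $K$, and $\ell_K$, depending only on $K$, with the following properties.*

(a) *If $G$ is trivial, then $\widehat M$ has a presentation with at most $\kappa|\Omega|^2$ relations.*

(b) *If $p$ is an odd prime, $\Omega=\mathbb F_p$ and $G=\operatorname{AGL}_1(p)$, then $\widehat M$ has a presentation with at most $\kappa$ generators and $\kappa$ relations. It also has a presentation of length at most $\ell_K+24\log_2p$.*

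*Proof.* Part (a) is immediate from Lemma 4.2.

For (b), let $\omega$ be a primitive root modulo $p$. The maps $s:x\mapsto x+1$ and $t:x\mapsto\omega x$ generate $G$, with defining relations
$$s^p=1,\qquad t^{p-1}=1,\qquad st=ts^\omega.$$
Take as generators for $\widehat M$ the letters $s$, $t$, $0$, the vertices, and all $f_i$, $e_{i,0}$ and $a_0$. Write $s^{-1}$ for $s^{p-1}$, and regard
$$e_{i,x}=s^{-x}e_{i,0}s^x,\qquad a_x=s^{-x}a_0s^x$$
as abbreviations. Impose the following relations:

- the three relations for $G$;
- $t$ commutes with every generator other than $s$;
- $s$ commutes with $0$, the vertices and the $f_i$;
- the instances of (Y1)–(Y4) that involve only the points $0,1\in\mathbb F_p$.

These hold in $\widehat M$, and their number is bounded in terms of the number of cells.

The stabiliser of the point $0$ is $\langle t\rangle$. So, in the monoid just presented, conjugation by $G$ permutes the generators from Lemma 4.2 exactly as it does in $\widehat M$. Since $G$ is $2$-transitive, every instance of (Y1)–(Y4) is conjugate to one that we imposed. Hence every word is equal to a product $yg$, where $g\in G$ and $y$ lies in a homomorphic image of $\widehat Y$. It follows that the presentation defines $\widehat M$.

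Its length depends on $p$ only through the powers $s^{p-1}$, $s^\omega$ and $t^{p-1}$. By repeated squaring, each can be replaced by a single letter, at the cost of at most $2\log_2p$ new generators and as many relations of length three. This gives the last assertion. ∎

### 4.4. The proofs of Theorems 1.2, 1.4 and 1.5

*Proof of Theorem 1.2.* Fix a finitely presented group $P$ with unsolvable word problem; see [14]. Given a non-empty word $w$ in its generators, compute the relative presentation over $S_n$ from Proposition 3.2.

By [10, Theorem C] (see also [13]), for every $n\ge5$ the group $S_n$ has a presentation with $3$ generators and $7$ relators. We can find one by exhaustive search. Proposition 3.3 then gives a coloured complex $K$ that is simply connected if and only if $w=1$. Its number of cells is bounded independently of $w$, and hence so is $\kappa$.

Let $\nu$ be the largest of the orders of $B$ and of the $N_S$ with $|S|\le2$. Choose an odd prime $p$, as large as we please, such that
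$$\log_2p\ge\ell_K,\qquad \nu(p+2)^3p^2<p^6.$$
Construct $M$ with $\Omega=\mathbb F_p$ and $G=\operatorname{AGL}_1(p)$. Then $p<|M|<p^6$.

If $w=1$, then $M\cong\widehat M$. By Proposition 4.3(b), $M$ is of kind (a) for an absolute constant $c$. If $w\ne1$, then Proposition 4.1 shows that every presentation for $M$ has
$$|R|-|A|\ge\frac{p^3}{p(p-1)}>p>|M|^{1/6},$$
so $M$ is of kind (b). An algorithm distinguishing the two kinds would therefore solve the word problem for $P$. ∎

*Proof of Corollary 1.3.* For monoids of kind (a), we have $r(M),\operatorname{def}(M)\le c$ and $\ell(M)\le c\log_2|M|$. For those of kind (b), all three invariants exceed $|M|^{1/6}$. Once $|M|$ is large enough, $|M|^{1/6}$ exceeds each of $k$, $c|M|^{1/7}\log_2|M|$ and $\max_{j\le c}f(j)$. So any of the algorithms in question would distinguish the two kinds. ∎

*Proof of Theorem 1.4.* A finite group presentation is a relative presentation over the trivial group. Given one, construct the plain complex $K$ from Proposition 3.3. Take $G$ trivial and $|\Omega|=m$, where $m>\max(\kappa^4,1)$. Then $M$ is aperiodic.

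If the given group is trivial, then $r(M)^{4/3}\le(\kappa m^2)^{4/3}<m^3$. Otherwise $r(M)\ge m^3$, by Proposition 4.1. An algorithm as in the statement would thus decide whether a finitely presented group is trivial, contrary to the Adian–Rabin theorem. ∎

*Proof of Theorem 1.5.* Higman [12] gave an infinite group with four generators and four relators that has no non-trivial finite quotient. Fix a coloured complex $K$ with this fundamental group, and let $\gamma_1,\dots,\gamma_4$ generate $\pi_1(K,*)$. Take $G=\operatorname{AGL}_1(p)$ for large $p$. As above, $\operatorname{def}(M)>|M|^{1/6}$, while $\widehat M$ has a presentation with at most $\kappa$ generators and $\kappa$ relations.

The kernel of $\pi$ is generated by the pairs $\big((\mu,\gamma_j),(\mu,*)\big)$, where $\mu$ has all three colours. For each such $\mu$, the elements $(\mu,\gamma_j)$ generate a copy of Higman's group. Every homomorphism from $\widehat M$ to a finite monoid collapses these subgroups, and so factors through $M$. This proves (b).

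For (a), expand
$$\prod_{i=1}^3\Big(1-\prod_{x\in\Omega}(1-e_{i,x})\Big)=\sum_\lambda m_\lambda(\lambda,1)$$
in $\mathbb Z\widehat Y$. Only marks with all three colours occur. Moreover, this element acts as the identity on $(\mu,1)$ whenever $\mu$ has all three colours, since for each $i$ there is an $x$ with $(\mu,1)e_{i,x}=(\mu,1)$. The four elements
$$z_j=\sum_\lambda m_\lambda\big((\lambda,\gamma_j)-(\lambda,*)\big)$$
lie in the kernel of $\mathbb Z\widehat M\to\mathbb ZM$, and satisfy $(\mu,1)z_j=(\mu,\gamma_j)-(\mu,*)$. They therefore generate this kernel as an ideal. So we may take $c'=\kappa+4$. ∎

## 5. Monoids with four $\mathscr J$-classes

### 5.1. The proof of Theorem 1.6

Let $M$ be any finite monoid. Clearly $r(M)\ge\sum_Jr_J(M)$, so we must construct a presentation attaining this bound.

For a $\mathscr J$-class $J$, let $U$ be the set of elements above $J$. Let $M_J$ be the monoid with generators $\bar x$, for $x\in U$, and relations $\bar x\bar y=\overline{xy}$ whenever $xy\in U$, together with $\bar1=1$ if $1\in U$. This is the restricted Cayley table presentation of [17].

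Consider a triple $(A,\phi,R)$, where $\phi:A^*\to M$ is a homomorphism and the sides of each relation have equal values. Call it **correct at $J$** if each element of $J$ is the value of exactly one $R^\sharp$-class of words. This depends only on the letters and relations with values in $J\cup U$. The triple is a presentation if and only if it is correct at every class.

Suppose the triple is correct at all classes contained in $U$. Then the letters and relations with values in $U$ define $M_J$. Indeed, $a\mapsto\overline{a\phi}$ respects these relations, because every prefix of a side has its value in $U$. The inverse map sends $\bar x$ to the unique class of words with value $x$.

Consequently, $R_J$ determines a set $E$ of pairs in the free product $M_J*A_J^*$. The triple is correct at $J$ if and only if every element of $J$ has exactly one preimage in $(M_J*A_J^*)/E^\sharp$. This condition involves only $A_J$, the values of its letters, and $E$. It does not depend on how the classes in $U$ were presented.

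For each $J$, take such data $(A_J,E)$ from a presentation with $r_J(M)$ relations in $J$. We build a new triple by working down the $\mathscr J$-order. Once all classes above $J$ have been treated, add the letters $A_J$, and for each pair in $E$ add one pair of words representing it. The triple is then correct at $J$, and later steps do not affect this. The result is a presentation with at most $\sum_Jr_J(M)$ relations. ∎

### 5.2. An amalgam of symmetric groups

Let $K$ be a plain coloured complex with vertex set $V$, and put $X=V\times\{1,2,3,4\}$. For $S\subseteq\{1,2,3\}$, let $G_S$ be the group of permutations of $X$ that preserve $C\times\{1,2,3,4\}$ for the vertex set $C$ of each component of $K_S$. In particular, $G_{\{1,2,3\}}=\operatorname{Sym}(X)$. We abbreviate $G_{\{i\}}$ and $G_{\{i,j\}}$ to $G_i$ and $G_{ij}$.

Each $G_S$ is generated by transpositions. For non-empty $S$, considering which points these transpositions connect gives the following fact.

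> $(\dagger)$ The pointwise stabiliser in $G_S$ of at most two points is generated by the pointwise stabilisers of these points in the groups $G_i$ with $i\in S$.

Let $\Gamma$ be the group generated by copies of $G_1$, $G_2$ and $G_3$, subject to all relations between $G_i$ and $G_j$ that hold in $G_{ij}$, for each pair $i\ne j$. It maps onto $\operatorname{Sym}(X)$, and we may regard the groups $G_S$ with $|S|\le2$ as subgroups of $\Gamma$.

**Lemma 5.1.** *The map $\Gamma\to\operatorname{Sym}(X)$ is an isomorphism if and only if $K$ is simply connected.*

*Proof.* Put $z=(*,1)$ and $X'=X\setminus\{z\}$. Let $H_S$ be the stabiliser of $z$ in $G_S$, and let $H=\langle H_1,H_2,H_3\rangle\le\Gamma$. By $(\dagger)$, $H$ maps onto $\operatorname{Sym}(X')$.

Suppose first that the map is an isomorphism. Then $H$ is the whole stabiliser of $z$ in $\Gamma$. Let $\widetilde V$ be the vertex set of the universal cover of $K$. Since $K$ is plain, the components of $K_S$ lift isomorphically when $|S|\le2$. The actions of the $G_S$ therefore lift compatibly to $\widetilde V\times\{1,2,3,4\}$, giving a transitive action of $\Gamma$. It follows that $H$ is transitive on the lifts of $z$. But each $H_i$ fixes every lift of $z$. So there is only one lift, and $K$ is simply connected.

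Conversely, suppose that $K$ is simply connected. For $x\in X'$, let $\mathcal B_x$ be the set of elements of $\Gamma$ that commute with the stabiliser $(H_i)_x$ for $i=1,2,3$. By $(\dagger)$, these elements commute with $(H_S)_x$ whenever $|S|\le2$.

If $g\in\mathcal B_x$ and $h\in H_i$, then $g^h$ commutes with $(H_{ij})_{xh}$ for both $j\ne i$. Hence $g^h\in\mathcal B_{xh}$. By $(\dagger)$, the same conclusion holds for $h\in H_S$ with $|S|\le2$, and for fixed $S$ the element $g^h$ depends only on $xh$. We thus have bijections $\mathcal B_x\to\mathcal B_y$ whenever $x$ and $y$ lie in the same $H_S$-orbit. They are closed under composition for fixed $S$, and are unchanged when $S$ is enlarged.

Use the bijections for $S=\emptyset$ to identify the sets $\mathcal B_x$ over each vertex. Every edge then gives a bijection between the sets at its endpoints. The boundary of a $2$-cell lies in some $K_S$ with $|S|\le2$, so the composite around it is the identity. As $K$ is simply connected, the composite along a path depends only on its endpoints.

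Let $x_0=(*,2)$, and let $\tau\in G_\emptyset$ be the transposition $(z\;x_0)$. Then $\tau\in\mathcal B_{x_0}$. Transporting $\tau$ along paths gives elements $\tau_x\in\Gamma$, for $x\in X'$, such that
$$\tau_{x_0}=\tau,\qquad\tau_x^h=\tau_{xh}\quad(h\in H).$$
For the three points $x\in X'$ over $*$, the element $\tau_x$ is the transposition $(z\;x)\in G_\emptyset$. Since $H$ is $3$-transitive on $X'$, it follows that
$$\tau_x^2=(\tau_x\tau_y)^3=(\tau_x\tau_y\tau_x\tau_{y'})^2=1$$
for all distinct $x,y,y'\in X'$. These relations include those of Carmichael's presentation for $\operatorname{Sym}(X)$; see [6, p. 169] or [1, Section 1]. So $N=\langle\tau_x:x\in X'\rangle$ has order at most $|X|!$.

We have $G_i=\langle H_i,\tau\rangle$ for each $i$. Hence $\Gamma=\langle H,\tau\rangle$, and $N$ is normal in $\Gamma$. Each transposition in $G_i$ is conjugate in $G_i$ to one in $G_\emptyset$. Transpositions in $G_\emptyset$ over equal or adjacent vertices are conjugate in some $G_j$. As $K$ is connected, all transpositions in the $G_i$ are conjugate to $\tau$ in $\Gamma$. Therefore $\Gamma=N$, and the map is an isomorphism. ∎

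### 5.3. The proof of Theorem 1.7

Given a finite group presentation, construct the plain complex from Proposition 3.3. Take six copies of it, one for each permutation of the colours, and identify their base vertices. The result $K$ is a plain coloured complex, and it is simply connected if and only if the given group is trivial. The group $S_3$ acts on $K$, permuting the colours naturally. It therefore acts on $\operatorname{Sym}(X)$ and on $\Gamma$, and $\sigma\in S_3$ takes $G_S$ to $G_{S\sigma}$.

Let $Y$ consist of $(\emptyset,1)$ and all pairs $(S,g)$ with $\emptyset\ne S\subseteq\{1,2,3\}$ and $g\in G_S$. Multiply by
$$(S,g)(S',g')=(S\cup S',gg').$$
Define $\widehat Y$ similarly, with $\Gamma$ in place of $\operatorname{Sym}(X)$. Put $M=Y\rtimes S_3$ and $\widehat M=\widehat Y\rtimes S_3$. Then $M$ is a finite inverse monoid with group of units $S_3$. Its $\mathscr J$-classes correspond to the four values of $|S|$ and form a chain. Let $J$ be its minimal ideal, where $|S|=3$.

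We claim that $r_J(M)=0$ if and only if $K$ is simply connected.

If $K$ is not simply connected, then $\Gamma\to\operatorname{Sym}(X)$ is not injective, by Lemma 5.1. Lemma 2.2(b) applies to $\widehat M\to M$ and gives $r_J(M)\ge1$.

Suppose that $K$ is simply connected. Put $Y_i=\{\{i\}\}\times G_i$, and take $S_3\cup Y_1\cup Y_2\cup Y_3$ as generators for $M$. Impose:

- the multiplication table of $S_3$, with its identity equal to the empty word;
- the relations $\sigma^{-1}y\sigma=y^\sigma$ for $\sigma\in S_3$ and $y\in Y_1\cup Y_2\cup Y_3$;
- for each pair $i\ne j$, a finite set of defining relations for the submonoid generated by $Y_i\cup Y_j$.

None of these relations has its value in $J$. Modulo them, every word equals $w\sigma$, where $\sigma\in S_3$ and $w$ is a word over $Y_1\cup Y_2\cup Y_3$. Two such words $w$ that use at most two colours and have equal values are equal modulo the relations.

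The idempotents $e_i=(\{i\},1)$ commute with all the $Y_j$. So if $w$ uses all three colours, then $w=ew$, where $e=e_1e_2e_3$. The elements $ey$, for $y\in Y_1\cup Y_2\cup Y_3$, generate a group with identity $e$, and they satisfy the defining relations of $\Gamma$. By Lemma 5.1, this group has at most $|X|!$ elements. The monoid presented therefore has at most $|M|$ elements, and so is $M$. This proves the claim.

The first assertion of Theorem 1.7 now follows from the Adian–Rabin theorem.

Suppose that we could compute $r(M)$. By Lemma 2.1 we could find a presentation with $r(M)$ relations. By Theorem 1.6 it would have exactly $r_J(M)$ relations in $J$, so we could decide whether $r_J(M)=0$. This is impossible.

The same argument applies to the least number of non-$S_3$ relations. By Theorem 1.6, that number is the sum of the local minima over the three classes of non-units. ∎

### 5.4. The cases of two and three $\mathscr J$-classes

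For shorter chains, the question in Theorem 1.7 always has the same answer. The following argument is a version of the leading permutation argument in [1].

**Proposition 5.2.** *If the $\mathscr J$-classes of a finite inverse monoid form a chain of two or three, then every presentation has a relation in the minimal ideal $J$.*

*Proof.* Suppose that $R_J$ is empty. Then $A_J$ is empty, by Lemma 2.2(a). So there are three classes, and the middle one contains elements $x,y$ with $xy\in J$. The idempotents $e=x^{-1}x$ and $f=yy^{-1}$ lie in the middle class. They are distinct, since otherwise $xy$ would lie there too.

To a word whose value is not a unit, assign the $\mathscr R$-class of the value of its shortest prefix that is not a unit. This is unchanged by relations with unit values. It is also unchanged by relations with values in the middle class, because in a finite monoid $u\mathrel{\mathscr J}uv$ implies $u\mathrel{\mathscr R}uv$.

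If $w_e$ and $w_f$ are words with values $e$ and $f$, then $w_ew_f$ and $w_fw_e$ have equal values. They are assigned the $\mathscr R$-classes of $e$ and $f$, respectively. Distinct idempotents of an inverse monoid are not $\mathscr R$-related, so no elementary sequence joins these two words. This is a contradiction. ∎
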